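# The controllability threshold for sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is controllable if no eigenvector of its adjacency matrix is orthogonal to the all-ones vector. Godsil conjectured, and O'Rourke and Touri proved, that $G(n,1/2)$ is controllable with high probability. We settle the question at every density: for $p\le 1/2$, with high probability $G(n,p)$ is controllable if and only if it has at most one isolated vertex. The same argument shows that, for fixed $p$, every coordinate of every unit Laplacian eigenvector has absolute value at least $n^{-O(1)}$, as predicted by Christoffersen, Luh, Nguyen, and Wang.

**Contents.** 1. Introduction. 2. Preliminaries and outline of proof. 3. Spreading of the coordinates. 4. Small ball probabilities and decoupling. 5. Proof of Proposition 4.1. Appendix A. Proof of Lemma 2.2. Appendix B. Auxiliary proofs from Section 5.

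## 1. Introduction

For a real symmetric $n\times n$ matrix $M$ and a vector $b\in\mathbb R^n$, form the matrix
$$[\,b\quad Mb\quad\cdots\quad M^{n-1}b\,].$$
The pair $(M,b)$ is *controllable* if this matrix is invertible. This is exactly when the system $\dot x=Mx+bu$ can be steered between any two states by a scalar input $u$. By the Popov–Belevitch–Hautus test, it holds if and only if no eigenvector of $M$ is orthogonal to $b$.

A graph with adjacency matrix $A$ is called controllable if $(A,\mathbf 1)$ is, where $\mathbf 1$ is the all-ones vector. The matrix above then counts the walks of each length from each vertex. Godsil [11] conjectured that almost all graphs are controllable.

### 1.1. Background and setup

We write *whp* for "with probability tending to one as $n\to\infty$."

**1.1.1. Adjacency matrices.** Godsil's conjecture was proved in [21].

**Theorem 1.1** (O'Rourke–Touri). *The graph $G(n,1/2)$ is controllable whp.*

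That proof, like its extension by Meehan and Nguyen [19], uses the sign symmetry of the centered entries, which holds only at $p=1/2$. We know of no earlier proof for any other $p$. Dense directed graphs were treated by Luh and O'Rourke [17].

A controllable graph has simple spectrum, a weaker property studied in [16, 18, 25]. In particular, Lopatto and Luh [16] proved simplicity and the non-vanishing of eigenvector coordinates when $n\min(p,1-p)\ge C\log^{7+\nu}n$. In those problems an offending eigenvalue is also an eigenvalue of a principal minor, so at most $n$ candidates are known before the last row is exposed. An eigenvector orthogonal to $\mathbf 1$ comes with no such list.

**1.1.2. Laplacians.** Let $D$ be the diagonal matrix of degrees and $L=D-A$. The pair $(L,e_i)$ describes a consensus system driven from vertex $i$. The following is proved in [6].

**Theorem 1.2** (Christoffersen–Luh–Nguyen–Wang). *Fix $p\in(0,1)$. There is $C$ such that whp no unit eigenvector of the Laplacian of $G(n,p)$ has more than one coordinate of absolute value below $n^{-C}$.*

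Its authors predict that there are no small coordinates at all. A single zero coordinate is enough to destroy controllability from that vertex.

### 1.2. Definitions and setup

**Definition 1.3** (The model). Let $G\sim G(n,p)$ and $d=np$. For $t\in\{0,1\}$, put $M=A-tD$. Thus $M=A$ or $M=-L$.

**Assumption 1.4.** Either $t=0$ and $0.8\log n\le d\le n/2$, or $t=1$ and $p\in(0,1/2]$ is fixed.

### 1.3. Main results

**Theorem 1.5.** *Let $p=p_n\in[0,1/2]$. Whp, $G(n,p)$ is controllable if and only if it has at most one isolated vertex. If $np\ge0.9\log n$, then whp every unit eigenvector $v$ of $A$ that vanishes on the isolated vertices satisfies*
$$|\langle v,\mathbf 1\rangle|\ge n^{-600}.$$

**Theorem 1.6.** *Fix $p\in(0,1)$. Whp, every unit eigenvector $v$ of the Laplacian of $G(n,p)$ satisfies $\min_i|v_i|\ge n^{-600}$. In particular, $(L,e_i)$ is controllable for every $i$.*

**Remark 1.7.** An eigenvector of $A$ orthogonal to $\mathbf 1$ is also an eigenvector of the complementary graph. Controllability is therefore invariant under complementation, and Theorem 1.5 covers all densities. The exponent 600 has not been optimized.

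### 1.4. Corollaries and conjectures

**Corollary 1.8.** *If $n\min(p,1-p)-\log n\to c\in\mathbb R$, then*
$$\mathbb P\big(G(n,p)\text{ is controllable}\big)\to(1+e^{-c})\,e^{-e^{-c}}.$$
*The limit is $1$ for $c=\infty$ and $0$ for $c=-\infty$.*

*Proof.* We may assume $p\le1/2$. The number of isolated vertices converges in distribution to a Poisson variable of mean $e^{-c}$, and to $0$ or $\infty$ in the two extreme cases. ∎

The next consequence is the exact relaxation of graph matching considered in [1].

**Corollary 1.9.** *If $n\min(p,1-p)-\log n\to\infty$, then whp, for every permutation matrix $\Pi$, the only solution of the linear system $XA=\Pi A\Pi^TX$, $X\mathbf 1=\mathbf 1$ is $X=\Pi$.*

*Proof.* The matrix $\Pi^TX$ commutes with $A$ and fixes $\mathbf 1$, so it fixes the basis $(A^j\mathbf 1)_{j<n}$. ∎

We conjecture that Theorem 1.6 holds, with some exponent, whenever $n\min(p,1-p)-\log n\to\infty$. Our proof does not give this, because the Laplacian resampling in Section 4 needs degrees of order $n$.

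## 2. Preliminaries and outline of proof

### 2.1. Definitions and notation

Assumption 1.4 is in force unless stated otherwise, and $n$ is large. Constants may depend on all parameters declared fixed. We write $J=\mathbf 1\mathbf 1^T$, $X_{ST}$ for a submatrix, $X_S=X_{SS}$, and $\|\cdot\|$ for the Euclidean or operator norm. Integer parts are taken coordinatewise. For a random vector $Y$, let
$$\mathcal L(Y,\varepsilon)=\sup_x\mathbb P(\|Y-x\|_\infty\le\varepsilon).$$
Put
$$w=d^{0.505},\qquad s=\Big\lfloor\frac{\log n}{5000}\Big\rfloor,\qquad \kappa=\frac{\sqrt{\log\log\log n}}{\log\log n}.$$
The choice of $\kappa$ ensures that
$$\kappa\to0,\qquad \kappa^{-1}=o(\log d),\qquad \log\log n=o\big(\kappa^{-1}\log\kappa^{-1}\big).\tag{2.1}$$

A vertex is *light* if its degree is less than $d/100$. It is *clean* if neither it nor any neighbor is light. For $u\in\mathbb R^n$, set
$$\|u\|_*=\min_{c\in\mathbb R}\ \max_{i\text{ not light}}|u_i-tc|.$$

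**Definition 2.1.** Let $r\in\{1,2\}$ and let $K$ be a positive integer. A *$K$-solution* is a real $n\times r$ matrix $v$, with rows $v_i$ and entries bounded in absolute value by $n^K$, that has the following property. For some real $\lambda$ with $|\lambda+td|\le w$, the rows of $h=(M-\lambda)v$ are all equal outside a set $H$ of at most $(\log n)/2000$ indices. The solution is *nondegenerate* if $\|v\alpha\|_*\ge n^{-3}$ for every unit $\alpha\in\mathbb R^r$.

Given a $K$-solution, we round $\lambda$ and $h$ to multiples of $\zeta=n^{-4K-4}$ and call the results $\lambda'$ and $h'$. The pair $(\lambda',h')$ lies in a deterministic set of size $e^{O(\log^2n)}$, and
$$\text{every entry of }(M-\lambda')v-h'\text{ has absolute value at most }2\zeta n^K.\tag{2.2}$$

### 2.2. Preliminary techniques

We use Esseen's inequality [24, Chapter 7]: for a random $Y\in\mathbb R^r$,
$$\mathcal L(Y,1)\le C\int_{\|\theta\|\le1}\big|\mathbb E e^{2\pi\mathrm i\langle\theta,Y\rangle}\big|\,d\theta.\tag{2.3}$$
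The next lemma is proved in Appendix A.

**Lemma 2.2** (Typical graphs). *The following hold whp.*

* **(T1)** *$\|A-pJ\|\le C\sqrt d$, $\|M+tdI-pJ\|\le w/2$, and all degrees are at most $5d$.*
* **(T2)** *No two light vertices are within distance $4$, and all but $n^{0.4}$ vertices are clean. If $d\ge\log^3n$, no vertex is light.*
* **(T3)** *If $d<\log^3n$, every set of $m\le nd^{-15}$ vertices spans at most $1.2m$ edges.*
* **(T4)** *For all $U\subseteq[n]$ and $|\lambda|\le n$, at most $nd^{-0.005}$ eigenvalues of $M_U$ lie within $d^{0.49}$ of $\lambda$.*

**Lemma 2.3.** *Assume (T2). A unit eigenvector $v$ of $M$ that vanishes on the isolated vertices, and whose eigenvalue satisfies $|\lambda+td|\le w$, is a nondegenerate $1$-solution.*

*Proof.* Choose $i$ with $|v_i|\ge n^{-1/2}$. If $t=1$, then $\lambda\ne0$, so $v\perp\mathbf 1$ and $\|v\|_*\ge n^{-1/2}/2$. If $t=0$, we may suppose that $i$ is light. It has a neighbor $j$, and neither $j$ nor any other neighbor of $j$ is light. The equation at $j$ gives $|v_i|\le2n\|v\|_*$. ∎

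Both main theorems reduce to one statement.

**Theorem 2.4.** *Suppose Assumption 1.4 holds and $d\ge0.9\log n$. Let $\mathcal B=\{\mathbf 1\}$ if $t=0$, and $\mathcal B=\{e_1,\dots,e_n\}$ if $t=1$. Whp, $|\langle v,b\rangle|\ge n^{-600}$ for all $b\in\mathcal B$ and all unit eigenvectors $v$ of $M$ that vanish on the isolated vertices.*

### 2.3. Outline of proof

Our starting point is the least singular value argument of Carpenter and O'Rourke [5] for sparse elliptic matrices. They run the bootstrapping method of Götze and Tikhomirov [12] in the presence of dependence between mirrored entries, by paying for each level with an off-diagonal block whose entries are independent. They then finish by decoupling.

Section 3 uses this scheme with levels of sparsity, to show that the coordinates of a solution do not cluster. This is a form of no-gaps delocalization [22]. Section 5 uses it with levels of *precision*: at each finer scale, the coordinates must become more expensive to describe. The result is a small ball bound $n^{O(1)}\varepsilon^{0.9r}$ at all polynomial scales, even though a row may have only about $\log n$ nonzero entries.

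In Section 4, an eigenvector orthogonal to $b$ forces one linear and one quadratic equation on a resampled row. After decoupling as in [7], the probability that both hold to accuracy $\varepsilon$ is at most $n^{O(1)}\varepsilon^{1.35}$. Since $1.35>1$, we can sum over a net of the spectral parameter. Ge [10] used such a net to study eigenvalue spacings.

*Proof of Theorems 1.5 and 1.6.* Two isolated vertices $i,j$ give the eigenvector $e_i-e_j\perp\mathbf 1$, and they exist whp if $d<0.9\log n$. So assume $d\ge0.9\log n$. Theorem 2.4 gives the quantitative claim, and gives controllability when there are no isolated vertices.

Whp, isolated vertices occur only if $d\le2\log n$. For $0.9\log n\le d\le2\log n$, Costello and Vu [8] proved that whp the rank of $A$ equals the number of non-isolated vertices. If there is exactly one isolated vertex $i$, the kernel is therefore spanned by $e_i$, and all other eigenvectors vanish at $i$. Theorem 2.4 again gives controllability.

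Theorem 1.6 for $p\le1/2$ is the case $t=1$. For $p>1/2$, use that a connected graph and its connected complement have the same Laplacian eigenvectors. ∎

## 3. Spreading of the coordinates

This section proves the following.

**Proposition 3.1.** *Fix $K$. Whp, every nondegenerate $K$-solution $v$ satisfies*
$$\#\{i:|\langle v_i,\alpha\rangle-c|\le n^{-24}\}\le\kappa n/20$$
*for all unit $\alpha\in\mathbb R^r$ and all $c\in\mathbb R$.*

The independent block enters through the next lemma. It replaces nets by the support-constraint argument of random convex programming [3].

**Lemma 3.2.** *Let $X_i\in\{0,1\}^T$, $i\in S$, have independent Bernoulli$(p)$ entries. Let $\mathcal P\subseteq\mathbb R^m$ be a polyhedron, with $m\le|S|$. Let $\omega:\mathbb R^m\to\mathbb R^T$ and $\ell_i:\mathbb R^m\to\mathbb R$ be affine maps, with all coordinates of $\omega$ at least $3$ on $\mathcal P$. Then*
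$$\mathbb P\big(\exists\,\xi\in\mathcal P:\ |\langle X_i,\omega(\xi)\rangle+\ell_i(\xi)|\le1\ \ \forall i\in S\big)\le\rho^{|S|-m}\sum_{j\le m}\binom{|S|}{j},$$
*where $\rho$ is the largest atom of $\mathrm{Bin}(|T|,p)$. Moreover,*
$$\rho\le C(p|T|)^{-1/2}\quad\text{and}\quad\rho\le e^{-c\min(p|T|,1)}.$$

*Proof.* Take the feasible point of least norm. It is a nonnegative combination of the inward normals of active constraints, and by Carathéodory's theorem at most $m$ of these are needed. It is therefore also the point of least norm in $\mathcal P$ subject only to some set $I$ of at most $m$ rows.

Fix $I$ and condition on its rows, which determine the point. For each other row, the admissible values of $X_i$ form an antichain. By the LYM inequality, an antichain has probability at most $\rho$. Now sum over $I$. The last two bounds follow from the Fourier estimate $\rho\le\int_0^1\exp(-p|T|(1-\cos2\pi\theta)/2)\,d\theta$. ∎

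Consider $u=n^{24}v\alpha$ and increase $K$ by 25. It suffices to show that whp, for every $K$-solution $u\in\mathbb R^n$ and every $c$,
$$\#\{i:|u_i-c|\le1\}>\kappa n/20\quad\Longrightarrow\quad\max_{i\text{ not light}}|u_i-tc|\le n^{20}.\tag{3.1}$$
We bound the probability that (3.1) fails while (T1)–(T4) hold. Write $m(y)=\#\{i:|u_i-tc|\ge y\}$.

### 3.1. Step 1: The first level

We claim that whp the hypothesis of (3.1) implies $m(d^3)\le n/\sqrt d$. Otherwise, after a change of sign, there are disjoint sets $S,T$ with
$$|S|=\lceil\kappa n/30\rceil,\qquad|T|=\lceil n/(2\sqrt d)\rceil,$$
such that $|u_i-c|\le1$ on $S$ and $u_j-tc\ge d^3$ on $T$.

Let $U=(S\cup T)^c$, and let $\Pi$ be the spectral projection of $M_U-\lambda'$ onto $[-1,1]$. Define $u'_S=c\mathbf 1$, $u'_T=u_T$, and
$$u'_U=\Pi u_U+(M_U-\lambda')^{-1}(I-\Pi)\big(h'_U-cA_{US}\mathbf 1-A_{UT}u_T\big),$$
with the inverse taken on the range of $I-\Pi$. The equations on $U$, together with (T1) and (2.2), give $\|u-u'\|\le3d\sqrt n$. Hence $\|(M-\lambda')u'-h'\|\le7d^2\sqrt n$. On a subset $S_1\subseteq S$ of size at least $|S|/2$, we therefore have
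$$\big|((M-\lambda')u'-h')_i\big|\le d^3/3.\tag{3.2}$$

Fix $S,T,S_1,\lambda',h'$, and condition on all edges except those between $S$ and $T$. This determines $M_U$. The vector $u'$ is then a fixed affine function of $(c,u_T,\Pi u_U)$, and by (T4) we need only consider the case where this parameter has dimension $o(|S|)$. The expression inside the absolute value in (3.2) is $\sum_{j\in T}A_{ij}(u_j-tc)$ plus a fixed affine function of the parameter.

Lemma 3.2 bounds the probability by $2^{|S|}(Cd^{-1/4})^{|S|/3}$. There are at most $(C/\kappa)^{2|S|}e^{O(\log^2n)}$ choices of the fixed data, so the claim follows from (2.1).

### 3.2. Step 2: Bootstrapping

Call an integer $m\in[1,n/\sqrt d]$ *admissible* if $d\ge\log^3n$ or $m\ge nd^{-20}$. We claim that whp, for all $u,c$ and $y\ge1$,
$$m(y)\text{ admissible}\quad\Longrightarrow\quad m(d^3y)\le d^{-1/4}m(y).\tag{3.3}$$
By scaling, take $y=1$. Let $U$ be the set counted by $m=m(1)$. If (3.3) fails, then after a change of sign, $u_j-tc\ge d^3$ on a set $T\subseteq U$ of size $\lceil md^{-1/4}/2\rceil$. Let $u'$ equal $u$ on $U$ and $tc$ on $S=U^c$. The degree bound gives (3.2) on all of $S$.

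Apply Lemma 3.2 to the block $A_{ST}$, with the $m+1$ parameters $(c,u_U)$. Including the choices of $U,T,\lambda',h'$, the probability is at most
$$\exp\big(Cm\log(en/m)+C\log^2n-c'\min(d|T|,n)\big).$$
For admissible $m$ the last term dominates, and the bound is $o(1/n)$. This proves (3.3).

If $d\ge\log^3n$, iterating from Step 1 gives $m(n^{18})=0$, and (3.1) follows. Otherwise $t=0$, and at most 80 iterations give $y_0=d^{O(1)}$ with $m(y_0)<nd^{-20}$.

### 3.3. Step 3: Small sets

Suppose $d<\log^3n$. We finish with a unique-neighbor argument of the kind used in [2, 8]. Some vertex outside $H$ has $|u_i|<y_0$ throughout its closed neighborhood. The common value of $h$ outside $H$ thus has absolute value at most $6dy_0$.

Let $T_l$ be the set of non-light $i$ with $|u_i|\ge d^{2l}y_0$. By (T3), two vertices have at most three common neighbors. By (T2), each non-light vertex therefore has at least $d/100-4$ clean neighbors.

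Let $X$ be the set of clean neighbors of $T_{l+1}$ outside $T_l\cup H$. Every $x\in X$ has at least two neighbors in $T_l$. Indeed, if its only such neighbor were $i\in T_{l+1}$, the equation at $x$ would give $|u_i|\le12d^{2l+1}y_0$. Applying (T3) to $T_l\cup X$ gives $|X|\le1.5|T_l|$. Applying it to $T_l\cup X\cup H$ gives
$$\tfrac12(d/100-4)\,|T_{l+1}|\le1.2\,\big(2.5|T_l|+|H|\big).$$
Since $|H|\le d/1600$, it follows that $|T_{l+1}|\le|T_l|/\sqrt d$. So $T_l$ is empty for some $l\le2\log n/\log d+1$. This proves (3.1) and Proposition 3.1. ∎

## 4. Small ball probabilities and decoupling

Our main estimate is the following. Its proof is in Section 5.

**Proposition 4.1** (Small ball probabilities). *Fix $K$ and $\beta\in(0,1)$. Whp, the following holds for every nondegenerate $K$-solution $v$ with $r$ columns, every $V\subseteq[n]$ with $|V|\ge\beta n$, and every $\varepsilon\ge n^{-K}$. If $j_1,\dots,j_s$ are independent and uniform in $V$, then*
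$$\mathcal L(v_{j_1}+\dots+v_{j_s},\varepsilon)\le n^{50}\varepsilon^{0.9r}.$$

In the rest of this section, $K=700$ and $\eta=n^{-600}$.

### 4.1. Resampling one direction

If $t=0$, let $f=e_n$. Reveal $G-n$, the degree of $n$, and all but $2s$ randomly chosen neighbors of $n$. Let $V$ be $[n-1]$ with the revealed neighbors removed.

If $t=1$, we use the neighbor switching of [6]. Let $f=(e_{n-1}-e_n)/\sqrt2$. Reveal the graph on $[n-2]$, the entry $A_{n-1,n}$, all degrees, and the sums $A_{j,n-1}+A_{jn}$ for $j\le n-2$. Among the vertices where this sum is 1, reveal all but $2s$ randomly chosen neighbors of $n-1$. Let $V$ consist of the remaining vertices where the sum is 1.

Let $P$ be the projection onto $f^\perp$. In both cases, the revealed information determines $\langle Mf,f\rangle$ and the compression $B=PMP$ acting on $f^\perp$. Moreover,
$$x:=PMf=x_0+\chi\sum_{l=1}^{2s}e_{j_l},$$
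where $x_0$ is determined, $\chi=2^{t/2}$, and the $j_l$ are distinct uniform elements of $V$. Replacing them by independent samples costs at most a factor 2 in upper bounds on probabilities.

If $Mv=\lambda v$ and $\vartheta=\langle v,f\rangle$, then
$$(B-\lambda)Pv=-\vartheta x,\qquad\langle x,Pv\rangle+(\langle Mf,f\rangle-\lambda)\vartheta=0.\tag{4.1}$$

Whp the $2s$ hidden neighbors exist, $|V|\ge\beta n$ for a fixed $\beta>0$, and there is a *reference graph* satisfying the conclusions of Lemma 2.2 and Proposition 4.1.

* For $t=0$, the reference graph is $G-n$. The change from $n$ to $n-1$ is harmless below.
* For $t=1$, it is any such graph consistent with the revealed information. Its matrix $M$ has the property that $Mu-Bu$ is supported on $\{n-1,n\}$ for all $u\perp f$.

We condition on revealed information of this kind. In the next two proofs, the notions of Section 2.1 refer to the reference graph. For $t=0$, let $B^\circ$ be the restriction of $B$ to the non-isolated vertices of $G-n$. For $t=1$, let $B^\circ=B$.

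**Lemma 4.2.** *With conditional probability $1-o(1)$, every unit eigenvector of $M$ with $|\lambda+td|\le w/2$ and $|\vartheta|\ge n^{-25}$ has $\operatorname{dist}(\lambda,\operatorname{spec}B^\circ)\ge n^{-85}$.*

*Proof.* Fix an orthonormal eigenbasis of $B^\circ$. Only its members $\phi$ with eigenvalue $\mu$ satisfying $|\mu+td|\le w/2+1$ matter. Each is a nondegenerate solution. For $t=0$ this is Lemma 2.3. For $t=1$, we have $B\mathbf 1=0$, so $\phi\perp\mathbf 1$ and $\|\phi\|_*\ge n^{-1/2}/2$.

By Proposition 4.1, with probability at least $1-2n^{-3}$, all these vectors satisfy $|\langle\phi,x\rangle|\ge n^{-60}$. Finally, (4.1) gives $|\mu-\lambda|\ge|\vartheta\langle\phi,x\rangle|$. ∎

### 4.2. A linear and a quadratic equation

**Lemma 4.3.** *Let $|\lambda_0+td|\le w/2+1$, and suppose $\Gamma=(B-\lambda_0)^{-1}$ has norm at most $2/\eta$. Let $b=\mathbf 1$ if $t=0$, and $b=e_i$ with $i\le n-2$ if $t=1$. Put $\varepsilon=n^{-488}$. For all $c_1,c_2\in\mathbb R$, conditionally,*
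$$\mathbb P\big(|\langle\Gamma Pb,x\rangle-c_1|\le\varepsilon,\ |\langle\Gamma x,x\rangle-c_2|\le\varepsilon\big)\le4n^{50}\varepsilon^{1.35}.$$

*Proof.* Pass to independent samples and write $x=x_0+\chi(y+z)$, where $y$ and $z$ each contain $s$ samples. Call the event $E(y,z)$, and let $y'$ be an independent copy of $y$. By Cauchy–Schwarz,
$$\mathbb P(E)^2\le\mathbb P\big(E(y,z)\cap E(y',z)\big).$$
Put $u^1=\Gamma Pb$ and $u^2=\Gamma(y-y')$. On the intersection, $|\langle u^1,y-y'\rangle|\le2\varepsilon$. Subtracting the two quadratic equations shows also that $(\langle u^1,z\rangle,\langle u^2,z\rangle)$ is within $\varepsilon$, in each coordinate, of a point determined by $y$ and $y'$.

Both $u^1$ and $(u^1,u^2)$ are $K$-solutions. We check nondegeneracy. Except with probability $(C/\sqrt n)^s=n^{-\omega(1)}$, the vector $y-y'$ is nonzero at a clean vertex, different from $i$ if $t=1$. Assume this, and let $u=\alpha_1u^1+\alpha_2u^2$ with $\|\alpha\|=1$. Then
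$$(B-\lambda_0)u=\alpha_1Pb+\alpha_2(y-y').$$

* If $t=0$, this vector has absolute value at least $1/3$ at some clean vertex. Hence $\|u\|_*\ge1/(6n)$.
* If $t=1$, it has absolute value at least $1/(4s)$ at one vertex of $[n-2]$ and vanishes at another. Two coordinates of $(M-\lambda_0)u$ differ by at most $6n\|u\|_*$, so $\|u\|_*\ge n^{-2}$.

For $u^1$ alone, these bounds need no condition on $y,y'$. Now apply Proposition 4.1 with $r=2$ to $z$, and then with $r=1$ to $y$:
$$\mathbb P(E)^2\le n^{50}\varepsilon^{1.8}\cdot n^{50}(2\varepsilon)^{0.9}+n^{-\omega(1)}\le4n^{100}\varepsilon^{2.7}.$$
Taking the square root and restoring the factor 2 completes the proof. ∎

### 4.3. Proof of Theorem 2.4

Call $(v,b)$ *bad* if it violates the theorem. By (T1), at most one eigenvalue, counted with multiplicity, has $|\lambda+td|>w/2$. Its eigenvector is the Perron vector if $t=0$ and is constant if $t=1$, so it is not bad.

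By Lemma 2.3 and Proposition 3.1, whp no bad $v$ has more than $\kappa n/20$ coordinates within $n^{-24}$ of a single value. After a uniformly random relabeling, with probability at least $1/2$ we then have $|\vartheta|\ge n^{-25}$ and $b\notin\{e_{n-1},e_n\}$. It therefore suffices to exclude bad pairs with these two properties. We may also assume the conclusion of Lemma 4.2, and that vertex $n$ is clean. Then $n$ has no neighbor of degree one, so $Pv$ lies in the domain of $B^\circ$.

Let $\lambda_0$ be a point of $\eta(\mathbb Z+\frac12)$ nearest to $\lambda$. The matrix $\Gamma=(B-\lambda_0)^{-1}$ has norm at most $2/\eta$, and at most $2n^{85}$ on the domain of $B^\circ$. By (4.1),
$$\|Pv+\vartheta\Gamma x\|\le n^{85}\eta.$$
Substitute this into $|\langle v,b\rangle|<\eta$ and into the second equation of (4.1). Since $\|x\|,\|b\|\le n$,
$$|\langle\Gamma Pb,x\rangle-\langle f,b\rangle|\le n^{112}\eta,\qquad|\langle\Gamma x,x\rangle-\langle Mf,f\rangle+\lambda_0|\le n^{112}\eta.$$
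Here $n^{112}\eta=n^{-488}$. There are at most $n^2/\eta$ pairs $(b,\lambda_0)$, so Lemma 4.3 bounds the total conditional probability by
$$4n^{652}\cdot n^{-488\cdot1.35}=o(1).\qquad∎$$

## 5. Proof of Proposition 4.1

### 5.1. The setup

Fix $K$ and $r$, and put
$$k=250K,\qquad a_*=\lceil5K\log n\rceil,\qquad\Lambda=\lceil d^{0.53}\rceil,\qquad\Omega=\mathbb Z^r\cap[-n^{2K},n^{2K}]^r.$$
For points $x_i\in\mathbb Z^r$ and a nonempty index set $R$, define
$$q(x,R)=\mathbb P(x_{i_1}+\dots+x_{i_k}=x_{i_{k+1}}+\dots+x_{i_{2k}}),$$
where the indices are independent and uniform in $R$.

Let $\mu$ be the empirical law of points $z_i\in\mathbb R^r$, $i\in R$. Write $\hat\mu(\theta)=\int e^{2\pi\mathrm i\langle\theta,z\rangle}d\mu(z)$, and let the $X_l$ be independent with law $\mu$. Then
$$\mathcal L(X_1+\dots+X_{2k},1)\le C\int_{\|\theta\|\le2}|\hat\mu|^{2k}\le C'q(\lfloor z\rfloor,R).\tag{5.1}$$
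The first inequality is (2.3). For the second, let $Y=\sum_{l\le k}(X_l-X_{k+l})$ and use $\int|\hat\mu|^{2k}e^{-\pi\|\theta\|^2}=\mathbb Ee^{-\pi\|Y\|^2}$. Taking integer parts of the summands changes $Y$ by $O(1)$ and produces a variable whose largest atom is $q(\lfloor z\rfloor,R)$.

The next lemma is in the spirit of the counting and container approaches to inverse Littlewood–Offord theory [4, 9]. It is proved in Appendix B.

**Lemma 5.1** (Containers). *There is a deterministic family of at most $\exp(n^{0.6})$ subsets of $\Omega$ with the following property. For every $x\in\Omega^n$ and $a\ge0$, it has a member $\Xi$ with $|\Xi|\le40e^a/\kappa$ such that $q(x,R)\le e^{-a}$ whenever $|R|\ge\kappa n/10$ and $x_i\notin\Xi$ for all $i\in R$.*

Let $v$ be a $K$-solution. For the scales $\varepsilon_j=n^{-24}\Lambda^{-j}/2$ that are at least $n^{-K}$, put $x^j=\lfloor v/\varepsilon_j\rfloor$. Note that $x^j=\lfloor x^{j+1}/\Lambda\rfloor$. For each integer $0\le a<a_*$, choose a container $\Xi_{j,a}$ for $x^j$, and set $\Xi_{j,a_*}=\Omega$. The *cost* of vertex $i$ at scale $j$ is
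$$c_j(i)=\min\{a:x^j_i\in\Xi_{j,a}\}.$$
Costs have two properties.

* **(C1)** If $|R|\ge\kappa n/10$ and $c_j\ge a$ on $R$, then $q(x^j,R)\le e^{1-a}$.
* **(C2)** There are $e^{o(n)}$ possible sequences $(\Xi_{j,a})_a$. Given one, the condition $c_j(i)\le y$ leaves at most $80e^y/\kappa$ values for $x_i^j$.

Fix $\delta\in(0,1/2)$, and let $\varphi_j$ be the $\lceil\delta n\rceil$-th smallest cost at scale $j$. Put $g=0.49\,r\log d$.

**Lemma 5.2** (Bootstrapping the cost). *Whp, every nondegenerate $K$-solution satisfies $\varphi_{j+1}\ge\varphi_j+g$ whenever $\varepsilon_{j+1}\ge n^{-K}$.*

*Proof of Proposition 4.1.* Choose $\delta<\beta/2$ so small that $2^s(\delta/\beta)^{s-2k}\le n^{-2K}$ for large $n$. The claim is trivial for $\varepsilon>\varepsilon_0$. Otherwise, take the largest $j$ with $\varepsilon_j\ge\varepsilon$. Lemma 5.2 gives
$$e^{-\varphi_j}\le e^{-jg}\le\Lambda^{-0.9rj}\le(n^{25}\varepsilon)^{0.9r}.$$
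Let $R=\{i\in V:c_j(i)\ge\varphi_j\}$, so that $|V\setminus R|\le\delta n$. Except with probability $n^{-2K}$, at least $2k$ of the $s$ samples lie in $R$. Condition on which samples these are. By (5.1) and (C1), the concentration function is at most
$$Ce^{-\varphi_j}+n^{-2K}\le n^{50}\varepsilon^{0.9r}.\qquad∎$$

### 5.2. Two auxiliary lemmas

Both lemmas are proved in Appendix B. The first says that a full row is more spread out than a sum of $2k$ terms, by a factor $(\kappa d)^{r/2}$.

**Lemma 5.3** (One row). *Let $R\subseteq[n]$ with $|R|\ge0.9\kappa n$, let $z_i\in\mathbb R^r$ for $i\in R$, and let $0\le a\le a_*$. Assume that*

* *$q(\lfloor z\rfloor,R')\le e^{1-a}$ for all $R'\subseteq R$ with $|R'|\ge\kappa n/10$;*
* *for every unit $\alpha$ and every $c$, at most $\kappa n/20$ indices satisfy $|\langle z_i,\alpha\rangle-c|\le1$.*

*Let $X$ contain each element of $R$ independently with probability $p$. Fix $z_0\in\mathbb R^r$, a unit cube $\mathcal Q$, and $R_1\subseteq R$. Let $E$ be the event that $|X\cap R_1|\ge2k$ and $\sum_{i\in X}(z_i-z_0)\in\mathcal Q$.*

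1. *If $|R_1|=\lfloor|R|/2\rfloor$, then $\mathbb P(E)\le C(\kappa d)^{-r/2}e^{-a}$.*
2. *If $|R_1|\ge n/\log n$, then $\mathbb P(E\mid X\setminus R_1)\le C(\log n)^{2k}e^{-a}$.*

The second eliminates the coordinates outside a given set. As in [6], it combines a Schur complement with a bound on eigenvalue crowding. We select the complement by maximal-volume pivoting (compare [20]).

**Lemma 5.4** (Elimination). *Assume (T1) and (T4). Let $|\lambda'+td|\le w+1$ and $Z=M-\lambda'-\mathrm i\zeta$. Every $S\subseteq[n]$ has a subset $S'$ with $|S\setminus S'|\le3nd^{-0.005}$ and the following property. Put*
$$U'=(S')^c,\qquad N=Z_{S'U'}Z_{U'}^{-1},\qquad\Sigma=Z_{S'}-NZ_{U'S'}.$$
*Then $\|N\|\le n\zeta^{-1/2}$, and $(\operatorname{Re}\Sigma)[-1,1]^{S'}$ can be covered by $32^n$ Euclidean balls of radius $\Lambda\sqrt n$.*

### 5.3. Proof of Lemma 5.2

Suppose (T1), (T4) and the conclusion of Proposition 3.1 hold, but $\varphi_{j+1}<\varphi_j+g$ for some nondegenerate solution $v$. We extract a record of this failure and take a union bound over records.

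**Step 1: A cheap set and an expensive set.** Choose $S_0$ of size $\lceil\delta n\rceil$ on which $c_{j+1}\le\varphi_j+g$.

List all vertices by increasing $c_j$, and write the cost in position $\lceil\delta n\rceil+l\lceil\kappa n\rceil$ as $\varphi_j+b_l$. Some $0\le l\le1/(4\kappa)$ satisfies $b_{l+1}\le\kappa^{-1/2}(b_l+1)$. Otherwise the $b_l$ would grow geometrically and, by (2.1), exceed $a_*$. Put $b=b_l$ and $a=\varphi_j+b$. The corresponding block $R$ of $\lceil\kappa n\rceil$ vertices satisfies
$$a\le c_j(i)\le a+\kappa^{-1/2}(b+1)\qquad(i\in R).$$

Apply Lemma 5.4 to $S=S_0\cup R$. Put $R'=R\cap S'$ and $S_1=S'\setminus R'$, so that $|R'|\ge0.9\kappa n$ and $|S_1|\ge\delta n/2$. Let $x$ be the restriction of $x^{j+1}$ to $S'$. By (C1) and Proposition 3.1, the points $z_i=x_i/\Lambda$, $i\in R'$, satisfy the hypotheses of Lemma 5.3.

**Step 2: Counting.** Fix $j,a,b,S',R'$ and the containers at both scales. By (C2), the number of possible values of $x_i$ is at most
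$$\frac{80}\kappa e^{a-b+g}\quad(i\in S_1),\qquad\frac{80}\kappa\Lambda^re^{a+\kappa^{-1/2}(b+1)}\quad(i\in R').$$
Since $\kappa^{-1/2}|R'|\le|S_1|$, the saving $e^{-b}$ on $S_1$ absorbs the dependence on $b$ on $R'$. As $|R'|=o(n)$, the number of possible $x$ is at most
$$\exp\big(a|S'|+g|S_1|+o(n\log d)\big).\tag{5.2}$$

**Step 3: Equations inside $S'$.** In this step we treat each column of $v$ separately. By (2.2), $\|Zv-h'\|\le3\zeta n^{K+1/2}$. Eliminating $v_{U'}$ and using the bound on $N$ gives
$$\big\|\Sigma v_{S'}-(h'_{S'}-Nh'_{U'})\big\|\le n^{-K}\le\varepsilon_{j+1}.$$
Let $D'$ be the degree matrix of $G[S']$, and define
$$W=A_{S'}-pJ-t(D'-p|S'|I),\qquad F=\Sigma-W.$$
Given $S'$ and $\lambda'$, both $F$ and $N$ are determined by the edges not contained in $S'$. By (T1), $\|We\|\le C\sqrt{dn}\le w\sqrt n$ whenever $\|e\|_\infty\le1$. For the diagonal term, this uses that its entries form the vector $(A_{S'}-pJ)\mathbf 1$.

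Write $v_{S'}=\varepsilon_{j+1}(x+e)$ with $\|e\|_\infty\le1$. Then
$$Wx\in\operatorname{Re}\Big(\varepsilon_{j+1}^{-1}(h'_{S'}-Nh'_{U'})-Fx\Big)+\mathcal K,\tag{5.3}$$
where
$$\mathcal K=(\operatorname{Re}F)[-1,1]^{S'}+\{y:\|y\|\le2w\sqrt n\}.$$
The set $\mathcal K$ lies within distance $3w\sqrt n$ of $(\operatorname{Re}\Sigma)[-1,1]^{S'}$. By Lemma 5.4, it can be covered by $C^n$ cubes of side $\Lambda$. The existence of such a cover depends only on the edges not contained in $S'$, and we choose the cover as a function of those edges.

**Step 4: Exceptional rows.** Take a uniformly random ordering $\pi$ of $[n]$, independent of $G$. For $i\in S_1$, let $R_i$ consist of the $\lfloor|R'|/2\rfloor$ smallest elements of $R'$. For $i\in R'$, let $R_i$ consist of the elements of $R'$ that precede $i$ in $\pi$. Call $i$ *exceptional* if $|R_i|<n/\log n$, or if $i$ has fewer than $2k$ neighbors in $R_i$.

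Let $T$ be any set of size at least $\kappa n/10$. By (T1), $\|(A-pJ)\mathbf 1_T\|^2\le Cd|T|$, so only $O(n/(\kappa d))$ vertices have fewer than $p|T|/2$ neighbors in $T$.

If $i\in R'$ has at least $p|R'|/2$ neighbors in $R'$, then fewer than $2k$ of them precede $i$ with probability at most $4k/(p|R'|)$. The expected number of such vertices is thus at most $4kn/d$. Hence, for at least half of the orderings, the exceptional set $E$ satisfies
$$|E|\le\frac{Cn}{\kappa\log n},\qquad\text{and so}\qquad a|E|=o(n\log d).\tag{5.4}$$
At the cost of a factor 2, it suffices to bound the probability of a failure satisfying (5.4), uniformly over fixed $\pi$.

**Step 5: Exposure.** Fix the record $(j,a,b,\lambda',h',S',R',E,x)$, with $x$ satisfying the hypotheses verified in Step 1. Condition on the edges not contained in $S'$. For each column, fix one of the cubes covering the right side of (5.3). Each $i\in S'$ must then have
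$$\sum_{l\in S'}A_{il}(z_l-tz_i),\qquad z=x/\Lambda,$$
in a prescribed unit cube.

Expose the edges inside $S_1$ first. Next expose the off-diagonal block $A_{S_1R'}$. Its rows are independent, and Lemma 5.3(1) applies to each nonexceptional one. Finally, go through $i\in R'$ in decreasing $\pi$-order and expose the edges from $i$ to $R_i$. At that moment these edges are fresh and all other edges at $i$ are known, so Lemma 5.3(2) applies if $i\notin E$.

Using (5.4), (2.1) and $|R'|=o(n)$, the probability that all nonexceptional rows meet their requirements is at most
$$\exp\Big(-a|S'|-\frac r2|S_1|\log d+o(n\log d)\Big).$$
Multiply by (5.2) and by the $e^{O(n)}$ choices of the other data, the containers, and the cubes. The total is at most
$$\exp\big(-0.005\,\delta n\log d+o(n\log d)\big)=o(1).\qquad∎$$

## Appendix A. Proof of Lemma 2.2

**(T1).** Lei and Rinaldo [15, Theorem 5.2] proved that $\|A-\mathbb EA\|\le C\sqrt d$ whp whenever $d\ge c\log n$ with $c>0$ fixed. Chernoff's inequality bounds all degrees by $5d$. For fixed $p$, it also gives $\|D-dI\|=O(\sqrt{n\log n})=o(w)$.

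**(T2).** By Chernoff's inequality, a vertex has fewer than $d/100$ neighbors among any prescribed $n-5$ others with probability at most $e^{-0.94d}$. The expected number of light vertices is therefore at most $ne^{-0.94d}$. This is at most $n^{1/4}$, and is $o(1)$ when $d\ge\log^3n$. The expected number of paths of length at most four with two light ends is $O(nd^4e^{-1.88d})=o(1)$. Markov's inequality gives (T2).

**(T3).** The failure probability is at most
$$\sum_{1\le m\le nd^{-15}}\binom nm\binom{\binom m2}{\lceil1.2m\rceil}p^{\lceil1.2m\rceil}\le\sum_{1\le m\le nd^{-15}}\big(C(m/n)^{0.2}d^{1.2}\big)^m=o(1).$$

**(T4).** We use Talagrand's inequality [23]: a convex 1-Lipschitz function of independent $[0,1]$-valued variables differs from its mean by at least $y$ with probability at most $Ce^{-cy^2}$.

Fix $U$ and a real diagonal matrix $\Delta$. Put
$$X=A_U+\Delta,\qquad\sigma=2d^{0.49},\qquad\Phi(y)=\frac{\sigma^2}{y^2+\sigma^2},\qquad Y=\operatorname{Tr}\Phi(X).$$
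Let $X^{(i)}$ be the minor without index $i$. Put $Q_i=\Phi(X^{(i)})$, and let $x$ be the $i$-th column of $X$ without its diagonal entry. The Schur complement formula at $\mathrm i\sigma$ gives
$$\Phi(X)_{ii}\le\frac{\sigma^2}{\sigma^2+\langle Q_ix,x\rangle}.$$
Given $Q_i$, the variable $\|Q_i^{1/2}x\|$ has bounded variance by Talagrand's inequality, and second moment at least $p\operatorname{Tr}Q_i/2$. Chebyshev's inequality then gives
$$\mathbb E[\Phi(X)_{ii}\mid Q_i]\le\frac{C\sigma^2}{p\operatorname{Tr}Q_i}.$$
By interlacing, $|Y-\operatorname{Tr}Q_i|\le3$. With $m=n\sigma/\sqrt d$, we obtain
$$\mathbb EY\le m+\sum_i\mathbb E\big[\Phi(X)_{ii}\,\mathbf 1\{\operatorname{Tr}Q_i\ge m/2\}\big]\le m+\frac{Cn\sigma^2}{pm}=O(nd^{-0.01}).$$

Since $\int|\Phi''|=O(1/\sigma)$, the function $\Phi$ is a difference of two convex $O(1/\sigma)$-Lipschitz functions. As in [13], $Y$ is therefore a difference of two convex $O(\sqrt n/\sigma)$-Lipschitz functions of the entries. Thus
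$$\mathbb P\big(Y>nd^{-0.005}/2\big)\le Ce^{-cnd^{0.97}}.$$
Take a union bound over $U$ and all possible values of $\Delta=-tD_U-\lambda I$ with integer $|\lambda|\le n$. There are $e^{O(n\log d)}$ choices under either case of Assumption 1.4. The number of eigenvalues of $X$ in $[-\sigma,\sigma]$ is at most $2Y$, so rounding $\lambda$ to an integer proves (T4). ∎

## Appendix B. Auxiliary proofs from Section 5

### B.1. Containers

*Proof of Lemma 5.1.* Let $\nu$ be the empirical law of $\lceil\sqrt n\rceil$ points of $\Omega$. Let $Q_\nu$ be the law of $Y_1+\dots+Y_k-Y_{k+1}-\dots-Y_{2k-1}$, where the $Y_l$ are independent with law $\nu$. Call any set of the form
$$\Xi_y=\{z\in\Omega:Q_\nu(z)\ge y\}$$
*basic*. There are $e^{O(\sqrt n\log n)}$ basic sets. Our family consists of the unions of at most $n^{0.02}$ of them.

Start with $\Xi=\emptyset$. Suppose some $R$ violates the conclusion. Put $q=q(x,R)>e^{-a}$, and let $\mu$ be the empirical law of $(x_i)_{i\in R}$. A sum of $k$ elements of $\Omega$ takes at most $n^{5K}$ values, so $q\ge n^{-5K}$. With norms taken on the torus, this gives
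$$\|\hat\mu\|_{2k}=q^{1/(2k)}\ge n^{-0.01}.$$

Draw the points of $\nu$ independently from $\mu$. Then $\mathbb E|\hat\nu(\theta)-\hat\mu(\theta)|^{2k}=O(n^{-k/2})$ uniformly in $\theta$, so some choice has $\|\hat\nu-\hat\mu\|_{2k}=O(n^{-1/4})$. Fourier inversion and Hölder's inequality give
$$\max Q_\nu\le\|\hat\nu\|_{2k}^{2k-1}\le2n^{0.01}q,\qquad\sum_z\mu(z)Q_\nu(z)=(1+o(1))q.$$
Consequently,
$$\int_0^{2n^{0.01}q}\Big(\mu(\Xi_y)-\frac q4|\Xi_y|\Big)\,dy\ge\frac q4.$$
Choose $y$ where the integrand is at least $n^{-0.01}/8$. The number $m$ of indices $i\in R$ with $x_i\in\Xi_y$ satisfies
$$m\ge n^{0.98},\qquad|\Xi_y|\le\frac{40e^am}{\kappa n}.$$
Add $\Xi_y$ to $\Xi$ and repeat. No index is counted twice. The process therefore ends within $n^{0.02}$ steps, with $|\Xi|\le40e^a/\kappa$. ∎

### B.2. One row

*Proof of Lemma 5.3.* The event $|X\cap R_1|>3|R_1|/4$ has probability at most $e^{-|R_1|/8}=n^{-\omega(1)}$ and may be discarded. Reveal $|X\cap R_1|$ and all but $2k$ randomly chosen elements of $X\cap R_1$. The hidden elements are distinct and uniform in a set $R_1'$ of size at least $|R_1|/4$. At the cost of a factor 2, treat them as independent.

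For (2), their joint law is at most $(4\log n)^{2k}$ times that of $2k$ independent samples from $R$. Now apply (5.1).

For (1), let $\mu_1$ and $\mu_2$ be the empirical laws of $z$ on $R_1'$ and on $R\setminus R_1$. Put $\psi=1-|\hat\mu_2|^2$. Using $|1-p+pe^{\mathrm iy}|\le e^{-p(1-\cos y)/2}$, inequality (2.3) bounds the probability by
$$C\int_{\|\theta\|\le1}|\hat\mu_1(\theta)|^{2k}e^{-c\kappa d\,\psi(\theta)}\,d\theta.$$
By (5.1), the region $\psi>1/100$ contributes at most $Ce^{-c'\kappa d}e^{-a}$. After integrating over level sets, it suffices to prove that
$$\operatorname{vol}T_y\le Cy^{r/2}e^{-a}\quad(0<y\le1/100),\qquad T_y=\{\theta:\|\theta\|\le1,\ \psi(\theta)\le y\}.\tag{B.1}$$

We use a variant of Halász's level-set argument [14]. Let $\xi_1,\dots,\xi_r$ be independent, each a difference of two independent samples from $\mu_2$. Then $\psi(\theta)=\frac12\mathbb E|1-e^{2\pi\mathrm i\langle\theta,\xi_1\rangle}|^2$, so $\sqrt\psi$ is even and subadditive.

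Every slab of half-width 1 has $\mu_2$-measure at most $1/8$. With probability at least $3/4$, each $\xi_l$ is therefore at distance more than 1 from the span of the others. In that case the map $\Theta(\theta)=(\langle\theta,\xi_l\rangle)_{l\le r}$ has an inverse of norm at most $\sqrt2$.

For $\theta\in T_y$, we have $\mathbb E\operatorname{dist}(\langle\theta,\xi_l\rangle,\mathbb Z)^2\le y/8$. With probability at least $3/4$, the vector $\Theta(\theta)$ is thus within $\sqrt y$ of $\mathbb Z^r$ in the sup norm. By Fubini's theorem, we can fix $\Theta$ with $\|\Theta^{-1}\|\le\sqrt2$ for which this holds on at least half of $T_y$.

Partition that subset of $T_y$ into finitely many nonempty pieces $E_\nu$, according to the nearest point $\nu\in\mathbb Z^r$. Choose $\theta_\nu\in E_\nu$. Let $E_*$ be a piece of largest volume, with chosen point $\theta_*$. Put $m=\lfloor1/(10\sqrt y)\rfloor$ and consider the dilated sets
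$$\theta_\nu+m(E_*-\theta_*).$$
Since $(2m+1)\sqrt y\le0.3$, they are disjoint, they lie in the ball of radius 2, and $\psi\le0.09$ on them. Their total volume is at least $m^r\operatorname{vol}(T_y)/2$. By (5.1), it is at most $Ce^{-a}$. This proves (B.1). ∎

### B.3. Elimination

*Proof of Lemma 5.4.* First, suppose an $m\times m$ matrix $X$ has semidefinite imaginary part and all principal minors of modulus at most 1. For one choice of sign, $(I\pm\mathrm iX)^*(I\pm\mathrm iX)\succeq I+X^*X$. Expanding in principal minors gives
$$\det(I+X^*X)\le|\det(I\pm\mathrm iX)|^2\le4^m.\tag{B.2}$$

All principal submatrices of $Z$ are invertible. Put $U=S^c$, and choose $T\subseteq S$ to maximize $\Lambda^{-|T|}|\det Z_{U\cup T}|$. Set $S'=S\setminus T$, so that $U'=U\cup T$, and let $X=(Z_{U'}^{-1})_T$. For $I\subseteq S'$ and $I'\subseteq T$,
$$\det\Sigma_I=\frac{\det Z_{U'\cup I}}{\det Z_{U'}},\qquad\det X_{I'}=\frac{\det Z_{U'\setminus I'}}{\det Z_{U'}}.$$
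By maximality, all principal minors of $\Sigma/\Lambda$ and $\Lambda X$ have modulus at most 1. Also $\operatorname{Im}X\succeq0$, and
$$-\operatorname{Im}\Sigma=\zeta(I+NN^*).\tag{B.3}$$
So (B.2) applies to both matrices.

We next bound $|T|$. By (T1) and (T4), the matrix $X^{-1}=Z_T-Z_{TU}Z_U^{-1}Z_{UT}$ is the sum of a matrix of rank at most $m_0=nd^{-0.005}+3$ and a matrix of norm at most
$$2w+w^2d^{-0.49}\le\Lambda/4.$$
Hence $\Lambda X$ has at least $|T|-m_0$ singular values of size at least 4. Now (B.2) gives $16^{|T|-m_0}\le4^{|T|}$, so $|T|\le2m_0\le3nd^{-0.005}$.

The matrix $\Sigma$ is complex symmetric, so its principal minors of orders one and two give $|\Sigma_{il}|\le\sqrt2\Lambda$. Thus $\|\Sigma\|\le n^2$, and (B.3) gives $\|N\|\le n\zeta^{-1/2}$.

Finally, by volume comparison, the image under $\Sigma$ of the complex ball of radius $\sqrt n$ can be covered by
$$8^n\det(I+\Sigma^*\Sigma/\Lambda^2)\le32^n$$
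balls of radius $\Lambda\sqrt n$. Taking real parts completes the proof. ∎
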